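\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\title{Boundary regularity and radial symmetry in the biharmonic Alt-Caffarelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that minimisers of the two-sided biharmonic Alt-Caffarelli functional are $C^{1,1}$ up to the fixed boundary. This optimal regularity holds in every dimension, for Dirichlet as well as for Navier conditions, and without any sign condition on the data. For the Dirichlet problem in a ball of dimension $n\ge2$ we prove that all minimisers are radial, whatever constant height and slope are prescribed. In dimension one this is false. These results answer two questions of Grunau and M\"uller.\\
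\emph{AMS 2020 Subject Classification.} Primary 35R35, 31B30, Secondary 35B06, 35B65.\\
\emph{Keywords.} Alt-Caffarelli problem, Biharmonic operator, Boundary regularity, Radial symmetry.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded $C^2$-smooth domain and let $\varphi\in H^2(\Omega)$. In \cite{GM}, Grunau and M\"uller introduced the problem of minimising
\begin{equation}\label{eq:F}
F(u)=\int_\Omega\left(|\Delta u|^2+1_{\{u\neq0\}}\right)\dd x
\end{equation}
in one of the classes
\[
\mathscr N:=\varphi+(H^2\cap H^1_0)(\Omega),\qquad \mathscr D:=\varphi+H^2_0(\Omega),
\]
which encode Navier and Dirichlet boundary conditions, respectively. This is a fourth order version of the problem of Alt and Caffarelli \cite{AC}. It differs from the one-sided version with $1_{\{u>0\}}$, studied by Dipierro, Karakhanyan and Valdinoci \cite{DKV} and by M\"uller \cite{Mueller}, in that it rewards large flat sets $\{u=0\}$.

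It is shown in \cite{GM} that minimisers lie in $C^{1,\alpha}(\Omega)$ for all $\alpha<1$, but not always in $C^2(\Omega)$. For the Navier problem in a ball with constant datum it is also shown there that minimisers are $C^{1,\alpha}$ up to the boundary and radial. Three questions were left open: interior $C^{1,1}$-regularity, boundary regularity for general domains and data, and radiality under Dirichlet conditions.

The first question has recently been settled by De Philippis, Hirsch and Nahon \cite{DHN}, who prove $C^{1,1}_{\operatorname{loc}}$-regularity within a large class of Bernoulli problems. Further recent work concerns the free boundary in the plane \cite{LN} and entire minimisers \cite{GM2}. To our knowledge the other two questions have remained open. We answer both of them. Our results are as follows.

\begin{flushleft}\textbf{I. Global $C^{1,1}$-regularity.}\end{flushleft}
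If $\partial\Omega$ and $\varphi$ are of class $C^{2,\alpha}$, or just $C^{2,\mathrm{Dini}}$, then every minimiser in $\mathscr N$ or $\mathscr D$ lies in $C^{1,1}(\overline\Omega)$, see Theorem~\ref{thm:reg}. The free boundary is allowed to touch $\partial\Omega$. If $\varphi$ has no zeros on $\partial\Omega$, the flat set keeps a definite distance from $\partial\Omega$ in all dimensions. The proof carries to the boundary a dichotomy between bounded averages and decaying oscillation, which is used in the interior in \cite{DHN} and has predecessors in \cite{FS,DS}.

\begin{flushleft}\textbf{II. Radial symmetry under Dirichlet conditions.}\end{flushleft}
If $\Omega$ is a ball, $n\ge2$ and $\varphi$ is radial, then every minimiser in $\mathscr D$ is radial, see Theorem~\ref{thm:sym}. Neither the height nor the slope of $\varphi$ is restricted, and minimisers may change sign.

For $n\ge3$ we compare a minimiser with the radial functions generated by its restrictions to rays. This rests on the known fact that $\Delta$ dominates its radial part in $L^2$, see \cite{MOW,BMO}. Estimates of this type were used by Ignat, Nahon and Nguyen \cite{INN} to prove symmetry for gradient fields in dimensions $n\ge4$.

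In the plane the domination fails because of the first Fourier mode, and most of our work goes into this case. We cover the data by three different arguments. The first is a symmetrisation in the tradition of Szeg\H{o} \cite{Szego} and Talenti \cite{Talenti} which, unlike the one in \cite{GM}, keeps the sign of $\Delta u$. The second is a weighted comparison along rays. The third is a calibration for small flat sets. Calibrations with constant Laplacian appear in \cite{GM2}.

\begin{flushleft}\textbf{III. Sharpness.}\end{flushleft}
In Theorem~\ref{thm:reg} the conclusion cannot be improved to $C^2$ (\cite[Corollary 2]{GM} and Corollary~\ref{cor:notC2}), and the hypothesis cannot be weakened to $\varphi\in C^2$ (Remark~\ref{rem:dini}). Theorem~\ref{thm:sym} fails for $n=1$ (Example~\ref{ex:1d}).

\section{Basic properties and regularity of minimisers}\label{sec:basic}

We use the following facts from \cite[Theorems 1 and 2, Lemma 4]{GM}. Minimisers exist in $\mathscr N$ and in $\mathscr D$. Each minimiser $u$ lies in $C^1(\Omega)$ and is biharmonic, hence real analytic, outside the relatively closed set
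\[
K:=\{x\in\Omega: u(x)=|\nabla u(x)|=0\}.
\]
For any $H^2$-function, the first and second derivatives vanish a.e.\ on its zero set. In particular $K$ and $\{u=0\}$ differ by a null set.

Let $\varpi$ be a \emph{Dini modulus}, i.e.\ an increasing concave function on $[0,\infty)$ with $\varpi(0)=0$ and $\int_0^1\varpi(r)r^{-1}\dd r<\infty$. We write $C^{2,\varpi}$ for the $C^2$-functions whose second derivatives have modulus of continuity $O(\varpi)$. The main example is $\varpi(r)=r^\alpha$.

\begin{theorem}\label{thm:reg}
Let $\Omega\subset\R^n$ be a bounded $C^{2,\varpi}$-smooth domain and $\varphi\in C^{2,\varpi}(\overline\Omega)$. Then every minimiser $u$ of $F$ in $\mathscr N$ or in $\mathscr D$ lies in $C^{1,1}(\overline\Omega)$, and
\[
\|u\|_{W^{2,\infty}(\Omega)}\le C(\Omega,\varpi)\left(1+\|\varphi\|_{C^{2,\varpi}(\overline\Omega)}\right).
\]
\end{theorem}

The proof is given in Section~\ref{sec:osc}. The resulting gradient bound has the following immediate consequence.

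\begin{corollary}
In the situation of Theorem~\ref{thm:reg} suppose that $|\varphi|\ge\mu>0$ on $\partial\Omega$. Then $u$ has no zeros within distance $\mu/(C(1+\|\varphi\|_{C^{2,\varpi}}))$ of $\partial\Omega$, and so it is biharmonic there.
\end{corollary}

\begin{remark}\label{rem:dini}
Continuity of $D^2\varphi$ is not enough. Let $\Omega$ be the unit disc. Since the conjugate of a continuous function on the circle may be unbounded, there is a positive $\varphi\in C^2(\overline\Omega)$ whose harmonic extension $H$ has unbounded second derivatives. A minimiser $u\in\mathscr N$ is continuous on $\overline\Omega$. Near $\partial\Omega$ the function $u-H$ is therefore biharmonic with homogeneous Navier conditions, hence smooth. Thus $D^2u$ is unbounded.
\end{remark}

The next example shows that symmetry can break in one dimension.

\begin{example}\label{ex:1d}
Let $\Omega=(-7,7)$ and prescribe $u(\pm7)=1/\sqrt3$, $u'(\pm7)=\pm2$. The cubic which joins these data to the data $u=u'=0$ over an interval of length $L$ contributes to $F$ the amount
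\[
\phi(L)=L+\frac{16}{L}-\frac{8\sqrt3}{L^2}+\frac4{L^3}=4\sqrt3+\frac{(L^2-2\sqrt3L+2)^2}{L^3}.
\]
If $K=\emptyset$, then $F(u)\ge14>8\sqrt3$. Otherwise $F(u)\ge\phi(L_-)+\phi(L_+)$, where $L_\pm$ are the distances from $K$ to $\pm7$. Hence the minimum is $8\sqrt3$, and it is attained for each of the four choices $L_\pm\in\{\sqrt3-1,\sqrt3+1\}$. Two of these minimisers are not even.
\end{example}

\section{Oscillation estimates and regularity}\label{sec:osc}

\subsection{The model problems}

We treat three cases together. In the \emph{interior case}, $G_r=B_r(0)$ and $X_r=H_0^2(G_r)$. In the two boundary cases $G_r=B_r(0)\cap\{y_n>0\}$. In the \emph{Dirichlet case} we take $X_r=H^2_0(G_r)$. In the \emph{Navier case}, $X_r$ consists of the restrictions to $G_r$ of those functions in $H^2_0(B_r(0))$ which are odd in $y_n$.

We write $(f)_r=\fint_{G_r}f$, $\|f\|_r^2=\fint_{G_r}|f|^2$ and
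\[
e(f,r):=\|D^2f-(D^2f)_r\|_r .
\]
For $\zeta\in X_r$ one has $\|D^2\zeta\|_r=\|\Delta\zeta\|_r$ and $\|\nabla\zeta\|_r\le Cr\|\Delta\zeta\|_r$.

Let $\mathscr H_r$ be the space of all $H\in H^2(G_r)$ with $\int_{G_r}\Delta H\Delta\zeta=0$ for every $\zeta\in X_r$. On $\{y_n=0\}$ we require in addition that $H=0$ in the Navier case and $H=\partial_nH=0$ in the Dirichlet case.

\begin{lemma}\label{lem:model}
For $H\in\mathscr H_r$ and $\vartheta\in(0,\frac12]$ one has $e(H,\vartheta r)\le C(n)\,\vartheta\, e(H,r)$.
\end{lemma}

\begin{proof}
We may take $r=1$. Linear theory gives
\begin{equation}\label{eq:lin}
\sup_{G_{1/2}}|D^3H|\le C\|H\|_{H^2(G_1)}\qquad\text{for all }H\in\mathscr H_1 .
\end{equation}
In the Dirichlet case this is the local boundary estimate for $\Delta^2$, see \cite{ADN} or \cite[Chapter 2]{GGS}. The Navier case reduces to the interior one, since the odd extension of $H$ is biharmonic.

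Let $\mathscr P$ be the space of polynomials of degree at most two. Since $\mathscr H_1$ is closed and $\mathscr P$ is finite dimensional, $\mathscr H_1+\mathscr P$ is closed in $H^2(G_1)$. By the open mapping theorem and Poincar\'e's inequality there is $P\in\mathscr H_1\cap\mathscr P$ with
\[
\|H-P\|_{H^2(G_1)}\le C\operatorname{dist}_{H^2}(H,\mathscr P)\le Ce(H,1).
\]
It remains to apply \eqref{eq:lin} to $H-P$.
\end{proof}

\subsection{A global bound for the Hessian}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Put $N=1+\|\varphi\|_{C^{2,\varpi}}$. From $F(u)\le F(\varphi)$ and elliptic $H^2$-theory we get $\|u\|_{H^2(\Omega)}\le CN$.

Let $\zeta$ be an admissible variation which vanishes outside a set $S$. For all $t\in\R$ we have
\[
0\le F(u+t\zeta)-F(u)\le 2t\int_\Omega\Delta u\Delta\zeta\dd x+t^2\int_\Omega(\Delta\zeta)^2\dd x+|K\cap S|,
\]
and therefore
\begin{equation}\label{eq:almost}
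\left|\int_\Omega\Delta u\,\Delta\zeta\dd x\right|\le|K\cap S|^{1/2}\|\Delta\zeta\|_{L^2(\Omega)}.
\end{equation}

\noindent\textbf{Step 1.} Flattening. Fix $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$ and $\Omega$ is locally given by $x_n>\chi(x')$, where $\chi(0)=|\nabla\chi(0)|=0$. The map $\Phi(y)=(y',y_n+\chi(y'))$ preserves volume and sends $G_{r_0}$ into $\Omega$, with $r_0$ independent of $x_0$. For $\tilde f=f\circ\Phi$ we have
\[
(\Delta f)\circ\Phi=\mathcal L\tilde f:=A:D^2\tilde f+b\cdot\nabla\tilde f,
\]
where $A$ is Lipschitz, $A(0)=I$, and $b$ has modulus of continuity $C\varpi$. For $r\le r_0$ we set
\begin{gather*}
M(r)=\|D^2\tilde u\|_r+|(\nabla\tilde u)_r|+N,\qquad \delta(r)=\frac{|G_r\cap\{\tilde u=0\}|}{|G_r|},\\
w=\tilde u-\tilde\varphi+\tfrac12\bigl(\Delta\tilde\varphi(0)+b(0)\cdot(\nabla\tilde u)_r\bigr)y_n^2 .
\end{gather*}
The function $w$ satisfies the conditions on $\{y_n=0\}$ imposed in $\mathscr H_r$. Poincar\'e's inequality and $r\le C\varpi(r)$ give
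\[
\|\mathcal L\tilde u-\Delta w\|_r\le C\varpi(r)M(r),\qquad \|\mathcal L\zeta-\Delta\zeta\|_r\le Cr\|\Delta\zeta\|_r\quad(\zeta\in X_r).
\]
The zero extension of $\zeta\circ\Phi^{-1}$ is an admissible variation. So \eqref{eq:almost} yields
\begin{equation}\label{eq:almost2}
\left|\fint_{G_r}\Delta w\,\Delta\zeta\dd y\right|\le C\left(\delta(r)^{1/2}+\varpi(r)M(r)\right)\|\Delta\zeta\|_r\qquad(\zeta\in X_r).
\end{equation}

\noindent\textbf{Step 2.} Decay. Choose $\psi\in X_r$ with $\int\Delta\psi\Delta\zeta=\int\Delta w\Delta\zeta$ for all $\zeta\in X_r$. Then $H=w-\psi\in\mathscr H_r$. By \eqref{eq:almost2} and the continuity of $D^2\tilde\varphi$,
\[
e(\tilde u-H,r)\le C\left(\delta(r)^{1/2}+\varpi(r)M(r)\right).
\]
By Lemma~\ref{lem:model} we can thus fix $\vartheta=\vartheta(n)$ such that
\[
e(\tilde u,\vartheta r)\le\tfrac14e(\tilde u,r)+C\left(\delta(r)^{1/2}+\varpi(r)M(r)\right).
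\]
Since $D^2\tilde u=0$ a.e.\ on $\{\tilde u=0\}$, we also have $\delta(r)^{1/2}|(D^2\tilde u)_r|\le e(\tilde u,r)$.

\medskip\noindent\textbf{Step 3.} Iteration. Let $r_k=\vartheta^kr_0$, $a_k=|(D^2\tilde u)_{r_k}|$, $e_k=e(\tilde u,r_k)$ and $d_k=|(\nabla\tilde u)_{r_k}|$. With a suitable $C_1\ge1$,
\begin{gather*}
a_{k+1}\le a_k+C_1e_k,\qquad d_{k+1}\le d_k+Cr_k(a_k+e_k),\\
e_{k+1}\le\tfrac14e_k+C_1\min\{1,e_k/a_k\}+C\varpi(r_k)M(r_k).
\end{gather*}
Put $L_k=a_k+2C_1e_k$ and disregard for a moment the last term. If $a_k\ge4C_1$, then $e_{k+1}\le e_k/2$ and so $L_{k+1}\le L_k$. If $a_k<4C_1$, then $L_{k+1}\le\frac34L_k+6C_1^2$. In both cases $L_{k+1}\le\max\{L_k,24C_1^2\}$. Restoring the last term, we find that
\[
S_k:=\max\{L_k,24C_1^2\}+d_k+N\quad\text{satisfies}\quad S_{k+1}\le(1+C\varpi(r_k))S_k .
\]
The Dini condition gives $\sum_k\varpi(r_k)<\infty$, so $S_k\le CS_0\le CN$. In the original coordinates this means
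\begin{equation}\label{eq:bdry}
\int_{\Omega\cap B_r(x_0)}|D^2u|^2\dd x\le CN^2r^n\qquad\text{for all }x_0\in\partial\Omega,\ r>0 .
\end{equation}

\noindent\textbf{Step 4.} Interior points. Let $x$ be a Lebesgue point of $D^2u$ and $d=\operatorname{dist}(x,\partial\Omega)$. We repeat Steps 2 and 3 in the interior case, with centre $x$, $w=u$ and $r_0=d$. No terms involving $\varpi$ occur, and we recover the interior bound of \cite{DHN} in the form
\[
|D^2u(x)|^2=\lim_{k\to\infty}a_k^2\le C\Bigl(1+\fint_{B_d(x)}|D^2u|^2\Bigr).
\]
Since $B_d(x)\subset\Omega\cap B_{2d}(x_0)$ for some $x_0\in\partial\Omega$, the right hand side is at most $CN^2$ by \eqref{eq:bdry}.
\end{proof}

\section{Radial minimisers}\label{sec:radial}

From now on $n\ge2$, $\Omega$ is a ball and $\varphi$ is radial. Passing from $u$ to $R^{-2}u(R\,\cdot)$, we may assume that $\Omega=B:=B_1(0)$. Then
\[
\mathscr D=h+H_0^2(B),\qquad h(x)=\beta|x|^2-\gamma,
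\]
for some $\beta,\gamma\in\R$. If $h\equiv0$, the only minimiser is $0$, so we exclude this case. As $\Delta h$ is constant, we have
\begin{equation}\label{eq:split}
F(u)=F(h)+\int_B(\Delta(u-h))^2\dd x-|\{u=0\}|\qquad(u\in\mathscr D).
\end{equation}
In particular $h$ is the only possible minimiser with $|K|=0$.

\begin{lemma}\label{lem:near}
If a minimiser $u\in\mathscr D$ is radial near $\partial B$, then it is radial. Moreover, either $u=h$ or $K=\overline{B_\rho(0)}$ for some $\rho\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\{\rho<|x|<1\}$ be the largest annulus on which $u$ is radial and which misses $K$. It is nonempty because the boundary data are not zero. If $\rho=0$, then $u=h$. If $\rho>0$, the sphere $\partial B_\rho(0)$ meets $K$, since otherwise the annulus could be enlarged by analyticity. By symmetry the whole sphere lies in $K$. Replacing $u$ by $0$ in $B_\rho(0)$ is then admissible, and it lowers $F$ unless $u=0$ there already.
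\end{proof}

In the plane we need explicit formulas. After dividing all functions by a constant we may assume that
\[
\beta=1,\qquad\text{or}\qquad\beta=0\ \text{and}\ \gamma<0,
\]
at the cost of a parameter $p>0$ in the functional:
\[
\cF(u)=\frac1\pi\int_B\Bigl(\bigl(\tfrac14\Delta u\bigr)^2+p^2\,1_{\{u\ne0\}}\Bigr)\dd x .
\]
We use the variable $\sigma=|x|^2$, in which $\frac14\Delta U=(\sigma U')'$ for radial functions. For $m\in(0,1)$ put
\[
\eta(m)=\frac{m\log(1/m)}{1-m},\qquad V(m)=1-m-\frac{m\log^2m}{1-m}.
\]
The mean of $\log(1/\sigma)$ over $(m,1)$ is $1-\eta(m)$, and $V(m)=\int_m^1(\log\sigma+1-\eta(m))^2\dd\sigma$. Hence $\eta$ increases from $0$ to $1$, and $V$ decreases from $1$ to $0$.

Let $u_m\in\mathscr D$ be the radial function which vanishes for $\sigma\le m$ and is biharmonic for $\sigma>m$. There, $g_m:=\frac14\Delta u_m$ is affine in $\log\sigma$. The boundary conditions read $\int_m^1g_m\dd\sigma=\beta$ and $\int_m^1g_m\log(1/\sigma)\dd\sigma=\beta-\gamma$. Thus
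\begin{equation}\label{eq:gm}
g_m(\sigma)=\frac{\beta}{1-m}+c_m\bigl(\log\sigma+1-\eta(m)\bigr),\qquad c_m=\frac{\gamma-\beta\eta(m)}{V(m)},
\end{equation}
and
\begin{equation}\label{eq:C}
\cF(u_m)-\cF(h)=\cC(m)-p^2m,\qquad \cC(m):=\frac{\beta^2m}{1-m}+\frac{(\gamma-\beta\eta(m))^2}{V(m)} .
\end{equation}
The number $\beta^2+\cC(m)$ is the maximum over $s,t\in\R$ of
\[
2s\beta+2t(\beta-\gamma)-\int_m^1\bigl(s+t\log(1/\sigma)\bigr)^2\dd\sigma,
\]
attained when the bracket equals $g_m$. Differentiating in $m$ we obtain
\begin{equation}\label{eq:Cprime}
\cC'(m)=g_m(m)^2 .
\end{equation}
By Lemma~\ref{lem:near}, every radial minimiser is $h$ or one of the $u_m$.

\section{Radiality of Dirichlet minimisers}\label{sec:sym}

\begin{theorem}\label{thm:sym}
Let $n\ge2$, let $\Omega\subset\R^n$ be a ball and let $\varphi\in H^2(\Omega)$ be radially symmetric. Then every minimiser of $F$ in $\mathscr D$ is radially symmetric.
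\end{theorem}

We write $r=|x|$ and denote the spherical mean of $v$ by $\bar v$. The linear inequalities used below are collected in Appendix~\ref{app:ineq}.

\subsection{Dimensions three and higher}

\begin{proof}[Proof of Theorem~\ref{thm:sym} for $n\ge3$]
For $\theta\in\mathbb S^{n-1}$ let $v^\theta(x):=v(|x|\theta)$. If $v\in C_0^\infty(B)$, then $v^\theta$ is Lipschitz with $|D^2v^\theta|\le C/r$. Since $n\ge3$, it lies in $H^2_0(B)$. Lemma~\ref{lem:rellich} states that
\begin{equation}\label{eq:slice}
\int_B(\Delta v)^2\dd x\ge\fint_{\mathbb S^{n-1}}\int_B(\Delta v^\theta)^2\dd x\dd\theta+\int_B\frac{(v-\bar v)^2}{r^4}\dd x .
\end{equation}
So $v\mapsto(v^\theta)_\theta$ extends to a bounded linear map from $H_0^2(B)$ to $L^2(\mathbb S^{n-1};H_0^2(B))$. Hence for every $v\in H^2_0(B)$ we have $v^\theta\in H^2_0(B)$ for a.e.\ $\theta$, and \eqref{eq:slice} holds.

Let $u=h+v$ be a minimiser. Then $u^\theta=h+v^\theta\in\mathscr D$ for a.e.\ $\theta$, and $|\{u=0\}|$ is the mean of $|\{u^\theta=0\}|$. By \eqref{eq:split} and \eqref{eq:slice},
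\[
F(u)\ge\fint_{\mathbb S^{n-1}}F(u^\theta)\dd\theta+\int_B\frac{(v-\bar v)^2}{r^4}\dd x\ge F(u)+\int_B\frac{(v-\bar v)^2}{r^4}\dd x .
\]
Thus $v=\bar v$.
\end{proof}

\begin{remark}
This proof still works if $1_{\{u\ne0\}}$ is replaced by any bounded Borel function of $(|x|,u)$. In particular it applies to the one-sided functional of \cite{DKV} under Dirichlet conditions.
\end{remark}

\subsection{The plane: symmetrisation}

In the rest of the proof $n=2$ and $u\in\mathscr D\subset C^0(\overline B)$ is a minimiser of $\cF$. We put $m:=|K|/\pi$ and may assume that $m\in(0,1)$. Note that
\begin{equation}\label{eq:mass}
\frac1{4\pi}\int_{B\setminus K}\Delta u\dd x=\beta .
\end{equation}

\begin{lemma}\label{lem:talenti}
If $\gamma\le\beta\eta(m)$, then $u$ is radial.
\end{lemma}

\begin{proof}
The boundary value $a=\beta-\gamma$ is positive. We first note that each set $\{u=t\}\setminus K$ is null. Otherwise $u\equiv t$ on a component of $B\setminus K$. For $t=0$ this contradicts the definition of $K$. For $t\neq0$ the component would be all of $B$, contradicting $m>0$. Hence the functions
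\[
\mu(t)=m+\frac1\pi\bigl|\{u<t\}\setminus K\bigr|,\qquad G(t)=\frac1{4\pi}\int_{\{u<t\}}\Delta u\dd x
\]
are continuous. Moreover $\tau=\mu\circ u$ maps the measure $\dd x/\pi$ on $B\setminus K$ to Lebesgue measure on $(m,1)$.

By Sard's theorem a.e.\ $t\notin\{0,a\}$ is a regular value, and then $\{u=t\}$ is compact in $B$. The divergence theorem gives $4\pi G(t)=\int_{\{u=t\}}|\nabla u|\dd s$ if $t<a$. If $t>a$, it gives the same expression plus $4\pi\beta$. So $G\ge0$ everywhere.

For regular $t\in(0,a)$ we have $\pi\mu(t)=|\{u<t\}|$. The coarea formula, the Cauchy-Schwarz inequality and the isoperimetric inequality yield
\begin{equation}\label{eq:iso}
4\pi^2G(t)\mu'(t)=\int_{\{u=t\}}|\nabla u|\dd s\int_{\{u=t\}}\frac{\dd s}{|\nabla u|}\ge\operatorname{length}(\{u=t\})^2\ge4\pi^2\mu(t).
\end{equation}
Since $\log(1/\tau(x))=\int_{u(x)}^\infty\mu^{-1}\dd\mu$, Fubini's theorem shows that
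\begin{equation}\label{eq:aprime}
a':=\frac1{4\pi}\int_{B\setminus K}\Delta u\,\log\frac1\tau\dd x=\int_\R\frac{G}{\mu}\dd\mu\ge\int_0^a\frac{G\mu'}{\mu}\dd t\ge a .
\end{equation}
We project $\Delta u$ in $L^2(B\setminus K)$ onto the span of $1$ and $\log\tau$. By \eqref{eq:mass}, \eqref{eq:aprime} and $a-\beta(1-\eta(m))=\beta\eta(m)-\gamma\ge0$,
\[
\cF(u)\ge\frac{\beta^2}{1-m}+\frac{\bigl(a'-\beta(1-\eta(m))\bigr)^2}{V(m)}+p^2(1-m)\ge\cF(u_m).
\]
By minimality, equality holds throughout. So $\Delta u$ is an affine function of $\log\mu(u)$ on $B\setminus K$, and $a'=a$.

We can therefore choose a regular $t\in(0,a)$ with equality in \eqref{eq:iso}. Then $D=\{u<t\}\supset K$ is a disc, with centre $x_1$ say, and $|\nabla u|$ is constant on $\partial D$. As $\mu$ is $C^1$ near $t$, all of $u,\partial_\nu u,\Delta u,\partial_\nu\Delta u$ are constant on $\partial D$. By uniqueness in the Cauchy-Kovalevskaya theorem and analytic continuation, $(x-x_1)^\perp\cdot\nabla u=0$ in $B\setminus D$.

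If $x_1\ne0$, then $u=a$ on all arcs in $B$ of the circles about $x_1$ which cross $\partial B$. By analyticity $u\equiv a$ in $B\setminus D$, although $u=t$ on $\partial D$. Hence $x_1=0$, and Lemma~\ref{lem:near} applies.
\end{proof}

\subsection{The plane: comparison along rays}

\begin{lemma}\label{lem:rays}
If $\beta=1$ and $\gamma\ge\eta(\frac1{10})$, then $u$ is radial.
\end{lemma}

\begin{proof}
Let $v=h-u$ and $\omega=\min\{1,\sqrt\sigma/0.26\}$. For a.e.\ $\theta\in\mathbb S^1$ the function $W_\theta(\sigma)=v(\sqrt\sigma\,\theta)$ lies in $H^2_{\operatorname{loc}}((0,1])$ and satisfies $W_\theta(1)=W_\theta'(1)=0$. Put $K_\theta=\{\sigma:W_\theta(\sigma)=\sigma-\gamma\}$. We have $v_{rr}-v_r/r=4\sigma W_\theta''$, so \eqref{eq:split} and Lemma~\ref{lem:weighted} give
\begin{equation}\label{eq:rays}
\cF(u)-\cF(h)\ge\fint_{\mathbb S^1}\Bigl(\int_0^1\omega\sigma^2(W_\theta'')^2\dd\sigma-p^2|K_\theta|\Bigr)\dd\theta,
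\end{equation}
with strict inequality unless $u$ is radial. By \eqref{eq:C} and minimality, the left hand side is at most
\[
m_*:=\min\Bigl\{0,\inf_{0<s<1}\bigl(\cC(s)-p^2s\bigr)\Bigr\}.
\]
So it suffices to show that the bracket in \eqref{eq:rays} is at least $m_*$.

This is clear if $|K_\theta|=0$. Otherwise let $s$ be the largest accumulation point of $K_\theta$. Then $|K_\theta|\le s$, $W_\theta(s)=s-\gamma$ and $W_\theta'(s)=1$. In particular $s<1$, and $\zeta=-W_\theta''$ satisfies $\int_s^1\zeta\dd\sigma=1$ and $\int_s^1\sigma\zeta\dd\sigma=\gamma$. The minimum of $\int_s^1\omega\sigma^2\zeta^2\dd\sigma$ under these two constraints is
\begin{equation}\label{eq:Comega}
\cC_\omega(s)=\frac1{A_0}+\frac{(\gamma-A_1/A_0)^2}{A_2-A_1^2/A_0},\qquad A_j=\int_s^1\frac{\sigma^{j-2}}{\omega}\dd\sigma .
\end{equation}
Thus the bracket is at least $\cC_\omega(s)-p^2s$. If $s\ge0.26^2$, then $\cC_\omega(s)=\cC(s)$ and we are done. If $s<0.26^2$, Lemma~\ref{lem:table} in Appendix~\ref{app:table} gives
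\[
\cC_\omega(s)-p^2s\ge10s\Bigl(\cC(\tfrac1{10})-\frac{p^2}{10}\Bigr)\ge10s\,m_*\ge m_* .\qedhere
\]
\end{proof}

\subsection{The plane: small flat sets}

\begin{lemma}\label{lem:small}
Let $\beta=1$. Suppose that some $m_0\in(0,\frac1{10}]$ satisfies
\[
\cC(m_0)\le p^2m_0,\qquad c:=c_{m_0}>0,\qquad g_{m_0}(m_0)=p .
\]
Then $u$ is radial.
\end{lemma}

\begin{proof}
We have $g_{m_0}=p+c\log(\sigma/m_0)$. Put $k=\log(1/m_0)-1+m_0\ge1.4$. The condition $\int_{m_0}^1g_{m_0}\dd\sigma=1$ reads $p(1-m_0)+ck=1$. Also $p^2\ge\cC(m_0)/m_0\ge1/(1-m_0)$. Consequently
\begin{equation}\label{eq:par}
1\le p\le\frac1{1-m_0},\qquad ck\le1-\sqrt{1-m_0}\le0.5132\,m_0,\qquad c\le0.37\,m_0 .
\end{equation}
Let $\xi(\sigma)$ be the fraction of the circle $\{|x|^2=\sigma\}$ which lies outside $K$. For bounded $g=g(\sigma)$ we set
\[
E(g)=\frac1\pi\int_{B\setminus K}\bigl(\tfrac14\Delta u-g\bigr)^2\dd x .
\]
Expanding the square we find
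\begin{equation}\label{eq:calib}
\cF(u)=E(g)+\frac1{2\pi}\int_Bg\,\Delta u\dd x+\int_0^1\xi\,(p^2-g^2)\dd\sigma .
\end{equation}
We use this identity to establish two claims.

\medskip\noindent
\textbf{Claim 1.} $K\cap\{\sigma<m_0/2\}$ has positive measure.\\
\textbf{Claim 2.} $E(g)=0$ for some $g$.

\medskip\noindent
By Lemma~\ref{lem:angular}, Claim 2 implies that $u$ is radial.

\medskip\noindent\textit{Proof of Claim 1.}
By \eqref{eq:mass}, $q=1/(1-m)$ minimises $E$ among constants. We take $g=p$ in \eqref{eq:calib}, both for $u$ and for $u_{m_0}$. This gives
\[
E(q)\le E(p)\le\cF(u_{m_0})-2p=c^2\int_{m_0}^1\log^2\frac\sigma{m_0}\dd\sigma\le c^2(k^2+1)\le0.4\,m_0^2 .
\]
Taking $g=q$ and using $\cF(u)\le\cF(h)$ we get $E(q)\le m(p^2-q)$. By \eqref{eq:par} it follows that $m\le1-p^{-2}\le2m_0$ and $E(q)\le(p^2-1)m\le2.35\,m_0m$. Hence
\begin{equation}\label{eq:upper}
z:=m/m_0\in(0,2],\qquad E(q)\le m_0^2\min\{0.4,\,2.35z\}.
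\end{equation}

Let $\Gamma=\frac1{2\pi}\log|\cdot|$ and $f=(\Delta u-4q)1_{B\setminus K}$, so that $\|f\|_{L^2}^2=16\pi E(q)$. Since $u-h\in H_0^2(B)$, we have $u=1-\gamma+\Gamma*(1_B\Delta u)$ in $B$. Thus
\[
\nabla u=4q\Bigl(\frac x2-\nabla\Gamma*1_K\Bigr)+\nabla\Gamma*f\qquad\text{in }B.
\]
We multiply by $x$ and integrate over $K$, where $\nabla u=0$. Symmetrising the double integral shows that $\int_Kx\cdot\nabla\Gamma*1_K\dd x=|K|^2/(4\pi)$. So
\[
2q|K|\,I=-\int_Kx\cdot\nabla\Gamma*f\dd x,\qquad I:=\fint_K|x|^2\dd x-\frac m2 .
\]
Lemma~\ref{lem:potential} with $Y(x)=x$ now yields
\begin{equation}\label{eq:virial}
q^2I^2\le E(q)\Bigl(I+\frac m2\Bigr)\Bigl(1+\log\frac4m\Bigr).
\end{equation}

If the claim is false, then $I\ge m_0/2$, and so $I^2/(I+m/2)\ge m_0/(2+2z)$. For fixed $z$ the expression $m_0(1+\log\frac4{zm_0})$ increases with $m_0$, and hence it is at most $0.1(4.69-\log z)$. From \eqref{eq:upper} and \eqref{eq:virial} we obtain
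\[
1\le0.2\,(1+z)(4.69-\log z)\min\{0.4,\,2.35z\}.
\]
The function $(1+z)(4.69-\log z)$ is convex on $[0.1,1]$ and increasing on $[1,2]$, and it is at most $12$ on $[0.1,2]$. So the right hand side is at most $0.96$ there. For $z\le0.1$ we have $z(4.69-\log z)\le0.7$, and the right hand side is at most $0.37$. This is a contradiction.

\medskip\noindent\textit{Proof of Claim 2.}
For $s\in(0,m_0/2]$ we take
\[
g=p-cL,\qquad L(\sigma)=\log\frac{m_0}{\max\{\sigma,s\}} .
\]
Let $U(\sigma)$ be the mean of $u$ over $\{|x|^2=\sigma\}$. Integration by parts gives
\[
\frac1{4\pi}\int_Bg\,\Delta u\dd x=g(1)-c\,(1-\gamma-U(s)).
\]
We subtract from \eqref{eq:calib} the same identity for $u_{m_0}$, and use that $g\ge p$ on $(m_0,1)$. This leads to
\begin{equation}\label{eq:key}
0\ge\cF(u)-\cF(u_{m_0})\ge E(g)+2cU(s)+\int_0^{m_0}\xi\,(2pcL-c^2L^2)\dd\sigma .
\end{equation}

Suppose that $\xi(s)<1$. If $\phi$ vanishes at both ends of an interval of length $l$, then $(\int\phi)^2\le\frac{l^3}{12}\int\phi'^2$. We apply this on the arcs of the circle $\{|x|^2=s\}$ outside $K$ and sum. Then we use Lemma~\ref{lem:angular} with $r=\sqrt s\le\sqrt{0.05}$. The result is
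\begin{equation}\label{eq:U}
U(s)^2\le\frac{\pi^2}3\xi(s)^3\fint_{\{|x|^2=s\}}u_{\theta}^2\le1.22\,\xi(s)^3E(g),
\end{equation}
where $u_\theta$ is the angular derivative. Together with \eqref{eq:par} this implies
\begin{equation}\label{eq:loss}
E(g)+2cU(s)\ge-1.22\,c^2\xi(s)^3\ge-0.46\,c\,m_0\,\xi(s).
\end{equation}

It remains to choose $s$. Let $T=[m_0/10,m_0/2]$ and note that $L\ge\log2$ on $T$. If $\xi\equiv1$ on $T$, we choose by Claim 1 any $s\in(0,m_0/2)$ with $\xi(s)<1$. The integral in \eqref{eq:key} is then at least
\[
2c\,|T|\log2-c^2\int_0^{m_0}\log^2\frac{m_0}\sigma\dd\sigma=c\,m_0(0.8\log2-2c)\ge0.48\,c\,m_0 .
\]
In view of \eqref{eq:loss} this contradicts \eqref{eq:key}.

So $\xi\not\equiv1$ on $T$. As $K$ is closed, $\xi$ is lower semicontinuous, and we let $s$ be a minimum point of $\xi$ on $T$. On $(0,m_0)$ we now have $0\le L\le\log10$, whence $2pcL-c^2L^2\ge1.9\,cL$. The integral in \eqref{eq:key} is therefore at least
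\[
1.9\,c\,|T|\,\xi(s)\log2\ge0.52\,c\,m_0\,\xi(s).
\]
By \eqref{eq:key} and \eqref{eq:loss} we get $\xi(s)=0$. Then $U(s)=0$, and \eqref{eq:key} gives $E(g)=0$.
\end{proof}

\subsection{Conclusion in the plane}

\begin{proof}[Proof of Theorem~\ref{thm:sym} for $n=2$]
Lemma~\ref{lem:talenti} covers $\gamma\le0$, and in particular $\beta=0$. By Lemma~\ref{lem:rays} we may thus assume that $\beta=1$ and $\gamma=\eta(m_1)$ with $m_1\in(0,\frac1{10})$. Put
\[
\Psi(s)=\frac1{1-s}+p^2(1-s).
\]
This function is strictly convex on $(-\infty,1)$, with its minimum at $1-1/p$. By \eqref{eq:mass} and \eqref{eq:C} we have $\cF(u)\ge\Psi(m)$, $\cF(u_s)\ge\Psi(s)$ and $\cF(u_{m_1})=\Psi(m_1)$.

Since $\cC(0+)=\gamma^2>0$ and $\cC(1-)=\infty$, the function $\cC(s)/s$ has a minimum $p_*^2$ on $(0,1)$. Taking $s=m_1$ shows that $0<p_*<1/(1-m_1)$.

\medskip\noindent\textbf{Case 1.} $p\ge1/(1-m_1)$. Then $\Psi$ is strictly decreasing on $[0,m_1]$, and $\Psi(m)\le\Psi(m_1)$ by minimality. So $m\ge m_1$ and Lemma~\ref{lem:talenti} applies.

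\medskip\noindent\textbf{Case 2.} $p_*\le p<1/(1-m_1)$. The function $\cC(s)-p^2s$ attains a nonpositive minimum at some $m_0\in(0,1)$. Its derivative at $m_1$ is $(1-m_1)^{-2}-p^2>0$, and $\Psi$ increases on $[m_1,1)$. Hence $m_0<m_1$ and $c:=c_{m_0}>0$. By \eqref{eq:Cprime}, $g_{m_0}(m_0)=\pm p$.

Suppose that the sign is negative. By \eqref{eq:gm} we have $(1-m_0)g_{m_0}(m_0)=1-c\,(\log(1/m_0)-1+m_0)$, so $c>1/\log(1/m_0)$. On the other hand $\cC(m_0)\le p^2m_0$ gives $c^2V(m_0)\le(p^2-1)m_0\le0.24\,m_0$. Therefore
\[
0.31\le V(\tfrac1{10})\le V(m_0)\le0.24\,m_0\log^2m_0\le0.13,
\]
which is absurd. So $g_{m_0}(m_0)=p$, and Lemma~\ref{lem:small} applies.

\medskip\noindent\textbf{Case 3.} $p<p_*$. By Case 2 all minimisers for the parameter $p_*$ are radial. By \eqref{eq:C} and the definition of $p_*$, the function $h$ is one of them. In view of \eqref{eq:split} this implies
\[
\frac1{16\pi}\int_B(\Delta(u-h))^2\dd x\ge p_*^2m>p^2m .
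\]
So $\cF(u)>\cF(h)$, which is impossible. In this case $h$ is the only minimiser.
\end{proof}

We can now see that Theorem~\ref{thm:reg} is optimal under Dirichlet conditions, too.

\begin{corollary}\label{cor:notC2}
Let $n\ge2$, $\Omega=B$ and $\varphi\equiv u_0>0$. If $u_0$ is small, then no minimiser in $\mathscr D$ lies in $C^2(B)$.
\end{corollary}

\begin{proof}
Testing with $u_0$ times a fixed function which equals $1$ near $\partial B$ and vanishes on a ball shows that $\varphi$ is not a minimiser for small $u_0$. So each minimiser is radial with $K=\overline{B_\rho(0)}$. If $u\in C^2(B)$, then $\Delta u$ is a radial harmonic function on $B\setminus K$ which vanishes on $\partial K$, and so it has one sign. Since $\int_B\Delta u\dd x=0$, it vanishes identically. Then $u\equiv u_0$, a contradiction.
\end{proof}

\appendix

\section{Some linear inequalities}\label{app:ineq}

The first lemma is essentially known, see \cite{MOW,BMO}. We include its short proof.

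\begin{lemma}\label{lem:rellich}
For $n\ge3$ and $v\in C_0^\infty(B)$,
\[
\int_B(\Delta v)^2\dd x\ge\int_B\Bigl(v_{rr}+\frac{n-1}rv_r\Bigr)^2\dd x+\int_B\frac{(v-\bar v)^2}{r^4}\dd x .
\]
\end{lemma}

\begin{proof}
We expand in spherical harmonics. The radial part gives equality. Consider a component with eigenvalue $\mu\ge n-1$ and coefficient $f(r)=O(r)$, and write $\Delta_rf=f''+\frac{n-1}rf'$. Integration by parts and Hardy's inequality give
\begin{align*}
\int_0^1\Bigl(\bigl(\Delta_rf-\tfrac\mu{r^2}f\bigr)^2-(\Delta_rf)^2\Bigr)r^{n-1}\dd r
&=\mu\int_0^1\bigl(2f'^2r^{n-3}+(\mu+2n-8)f^2r^{n-5}\bigr)\dd r\\
&\ge\mu\Bigl(\mu+\frac{n(n-4)}2\Bigr)\int_0^1f^2r^{n-5}\dd r .
\end{align*}
The constant in front of the last integral is at least $1$.
\end{proof}

In the remaining lemmas $n=2$.

\begin{lemma}\label{lem:weighted}
Let $\omega=\min\{1,r/0.26\}$. There is $\varepsilon>0$ such that all $v\in H_0^2(B)$ satisfy
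\[
\int_B(\Delta v)^2\dd x\ge\int_B\omega\Bigl(v_{rr}-\frac{v_r}r\Bigr)^2\dd x+\varepsilon\int_B\Bigl(\partial_r\frac{v-\bar v}r\Bigr)^2\dd x .
\]
The last term vanishes only if $v$ is radial.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may take $v\in C_0^\infty(B)$, and we may treat the Fourier modes separately. For radial $v$ one has $\int_B(\Delta v)^2=\int_B(v_{rr}-v_r/r)^2$, which suffices.

For a mode of order $j\ge1$ we write the coefficient as $rw(t)$ with $t=\log r<0$. Then $w$ is bounded, and its derivatives decay exponentially as $t\to-\infty$. Up to a common factor, the three integrals in the statement are
\[
I_1=\int_{-\infty}^0\bigl(w''+2w'+(1-j^2)w\bigr)^2,\quad I_2=\int_{-\infty}^0\omega(w''-w)^2,\quad I_3=\int_{-\infty}^0w'^2 .
\]
Here $\omega=\min\{1,e^{t+T}\}$ with $T=\log(1/0.26)$. Integration by parts gives
\begin{align*}
I_1&=\int_{-\infty}^0\bigl(w''^2+(2+2j^2)w'^2+(j^2-1)^2w^2\bigr),\\
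I_2&=\int_{-\infty}^0\omega\,(w''^2+2w'^2)+w(-T)^2+\int_{-T}^0w^2 .
\end{align*}
Since $T/\sqrt2<0.953<\arctan\sqrt2$, there is $\kappa>1/\sqrt2$ with $\kappa T<\pi/2$ and $\cot(\kappa T)\ge\kappa$. Using $w(0)=0$ we find
\[
\int_{-T}^0(w'^2-\kappa^2w^2)=\int_{-T}^0\bigl(w'-\kappa\cot(\kappa t)w\bigr)^2+\kappa\cot(\kappa T)w(-T)^2\ge\kappa^2w(-T)^2 .
\]
Hence $I_1-I_2\ge(2-\kappa^{-2})I_3$. The final assertion holds because $v-\bar v=0$ on $\partial B$.
\end{proof}

\begin{lemma}\label{lem:angular}
Let $u\in h+H_0^2(B)$ and let $g$ be bounded and radial. Then for $0<r<1$,
\[
\fint_{\partial B_r(0)}u_\theta^2\le2.12\,r(1-r)\cdot\frac1\pi\int_{\{u\ne0\}}\bigl(\tfrac14\Delta u-g\bigr)^2\dd x .
\]
\end{lemma}

\begin{proof}
Let $v=u-h$. The function $Y=2u_{\theta\theta}/r=2v_{\theta\theta}/r$ lies in $L^2(B)$, vanishes a.e.\ on $\{u=0\}$ and is orthogonal to all radial functions. Therefore
\[
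\int_{\{u\ne0\}}(\Delta u-4g)^2\dd x\ge\int_B(2Y\Delta v-Y^2)\dd x=:Q(v).
\]
Since $Q$ and the trace of $v_\theta$ are continuous on $H_0^2(B)$, we may estimate $Q$ for $v=\sum_jv_j(r)e^{ij\theta}\in C_0^\infty(B)$. Integration by parts gives
\[
Q(v)=2\pi\sum_{j\ne0}j^2\int_0^1\Bigl(4|v_j'|^2+\frac{4j^2(1-r)-2}{r^2}|v_j|^2\Bigr)\dd r .
\]
The coefficient of $|v_j|^2$ is at least $(2-4r)/r^2\ge-2$. As $v_j(0)=v_j(1)=0$, we have $\pi^2\int_0^1|v_j|^2\le\int_0^1|v_j'|^2$ and $|v_j(r)|^2\le r(1-r)\int_0^1|v_j'|^2$. Thus
\[
r(1-r)\,Q(v)\ge2\pi\Bigl(4-\frac2{\pi^2}\Bigr)\fint_{\partial B_r(0)}v_\theta^2 ,
\]
and it remains to note that $8/(4-2\pi^{-2})<2.12$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $K\subset B$ be measurable with $|K|=\pi m>0$, let $f\in L^2(B)$ and $Y\in L^\infty(K;\R^2)$. Then, with $\Gamma=\frac1{2\pi}\log|\cdot|$,
\[
\Bigl(\int_KY\cdot\nabla\Gamma*f\dd x\Bigr)^2\le\frac m4\Bigl(1+\log\frac4m\Bigr)\|f\|_{L^2(B)}^2\|Y\|_{L^2(K)}^2 .
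\]
\end{lemma}

\begin{proof}
Extend $Y$ by zero, and let $\nu$ be the uniform probability measure on $\partial B$. Put $Z=\Gamma*(Y-\nu\int_K Y)$. Since $\Gamma*\nu=0$ on $\overline B$, the integral on the left equals $-\int_Bf\operatorname{div}Z\dd x$. The source of $Z$ has total mass zero, so
\begin{align*}
\int_{\R^2}(\operatorname{div}Z)^2\le\int_{\R^2}|\nabla Z|^2&=-\int_K\int_K\Gamma(x-y)\,Y(x)\cdot Y(y)\dd x\dd y\\
&\le\frac1{2\pi}\int_K\int_K\log\frac2{|x-y|}\,Y(x)\cdot Y(y)\dd x\dd y .
\end{align*}
The last kernel is nonnegative and decreases with $|x-y|$. For fixed $x$, its integral over $K$ is at most its integral over $B_{\sqrt m}(x)$, and
\[
\frac1{2\pi}\int_{B_{\sqrt m}(x)}\log\frac2{|x-y|}\dd y=\frac m4\Bigl(1+\log\frac4m\Bigr).
\]
The claim follows from $2Y(x)\cdot Y(y)\le|Y(x)|^2+|Y(y)|^2$.
\end{proof}

\section{An estimate for the weighted radial energy}\label{app:table}

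\begin{lemma}\label{lem:table}
Let $\beta=1$, $\gamma\ge\eta(\frac1{10})$ and $0<s\le0.26^2$. Then the function in \eqref{eq:Comega} satisfies $\cC_\omega(s)\ge10s\,\cC(\frac1{10})$.
\end{lemma}

\begin{proof}
By its variational definition $\cC_\omega$ is nondecreasing. So it suffices to split the range of $\rho=\sqrt s$ into intervals $(\rho_-,\rho_+]$ and to show that $\cC_\omega(\rho_-^2)\ge10\rho_+^2\,\cC(\frac1{10})$ for each of them. For $\rho\le0.26$,
\[
A_0=\frac{0.52}{3\rho^3}+\frac1{3\cdot0.26^2}-1,\quad A_1=\frac{0.52}\rho-2-2\log0.26,\quad A_2=1.0676-0.52\rho .
\]
The table lists bounds $1/A_0\ge\alpha_1$, $A_1/A_0\le\alpha_2$ and $A_2-A_1^2/A_0\le\alpha_3$ at $\rho=\rho_-$. In the first row they refer to the limit $\rho\downarrow0$. It also lists a lower bound $\alpha_4$ for $\alpha_1+(0.2558-\alpha_2)^2/\alpha_3$.
\[
\begin{array}{cc|cccc}
\rho_-&\rho_+&\alpha_1&\alpha_2&\alpha_3&\alpha_4\\\hline
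0&0.15&0&0&1.068&0.061\\
0.15&0.21&0.018&0.076&0.677&0.065\\
0.21&0.24&0.0441&0.141&0.515&0.069\\
0.24&0.26&0.0607&0.174&0.446&0.0757
\end{array}
\]
In each row $\alpha_4\ge\rho_+^2/0.9$ and $\alpha_3\rho_+^2\le0.031$. Moreover $\eta(\frac1{10})\ge0.2558$ and $V(\frac1{10})\ge0.31$. With $\delta=\gamma-\eta(\frac1{10})\ge0$ we conclude that
\[
\cC_\omega(\rho_-^2)\ge\alpha_4+\frac{\delta^2}{\alpha_3}\ge\rho_+^2\Bigl(\frac1{0.9}+\frac{10\,\delta^2}{V(\frac1{10})}\Bigr)=10\rho_+^2\,\cC(\tfrac1{10}).\qedhere
\]
\end{proof}

\end{document}
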